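# A short proof of the Conrey–Farmer theorem on the Keating–Snaith constants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conrey and Farmer determined the analytic and arithmetic structure of the constants $g_\lambda$ in the moment conjectures for $L$-functions. We reprove their result for all three symmetry types together. The analytic part follows from the values at $\lambda=0,1,2$, with no asymptotic expansion of the Gamma or Barnes function. The arithmetic part follows from $1+3+\dots+(2n-1)=n^2$. Their self-similar limit law for the $p$-adic valuations becomes an exact identity.

## 1. The theorem

The three symmetry types are described by two parameters.

| type | $a$ | $\beta$ | $B(\lambda)=\beta\big((\lambda+a)^2-a^2\big)$ |
|---|---|---|---|
| U | $0$ | $1$ | $\lambda^2$ |
| O | $-1/2$ | $1/2$ | $\lambda(\lambda-1)/2$ |
| Sp | $1/2$ | $1/2$ | $\lambda(\lambda+1)/2$ |

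The Keating–Snaith constants [KS] are $g_\lambda=\Gamma(1+B(\lambda))\lim_{N\to\infty}F_N(\lambda)$, where

$$F_N(\lambda)=N^{-B(\lambda)}\prod_{j=1}^N\frac{\Gamma(j)\Gamma(j+2\lambda)}{\Gamma(j+\lambda)^2}\qquad(\mathrm U),$$

$$F_N(\lambda)=2^{a-1/2}N^{-B(\lambda)}4^{N\lambda}\prod_{j=1}^N\frac{\Gamma(N+j+2a)\,\Gamma(j+a+\lambda)}{\Gamma(N+j+2a+\lambda)\,\Gamma(j+a)}\qquad(\mathrm{O,\ Sp}).$$

Let $G=1/\Gamma_2$ be the Barnes function, and put

$$S(\lambda)=2^{\lambda(\lambda-1)/2}\,\pi^{-\lambda/2}\,\frac{G(\lambda+\frac12)}{G(\frac12)},$$

$$\Phi_U(\lambda)=\frac{2^{\lambda-\lambda^2}}{S(\lambda)S(\lambda+1)},\qquad \Phi_O(\lambda)=\frac{2^{\lambda-1}}{S(\lambda)},\qquad \Phi_{Sp}(\lambda)=\frac1{S(\lambda+1)}.\tag{1}$$

For a prime $p$, write $v_p$ for the $p$-adic valuation and $s_p$ for the sum of the base-$p$ digits. With $\|x\|$ the distance from $x$ to $\mathbb Z$, put

$$c_p(x)=\frac1x\sum_{\ell\in\mathbb Z}p^{-\ell}\|p^\ell x\|^2\qquad(x>0).$$

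**Theorem.**

**(A)** *We have $g_\lambda/\Gamma(1+B(\lambda))=\Phi(\lambda)$. This function is meromorphic of order $2$ and never vanishes. Its only poles are at $\lambda=\frac12-n$, $n=1,2,\dots$, with orders $2n-1$ (U), $n$ (O) and $n-1$ (Sp).*

**(B)** *For every integer $k\ge1$, $g_k$ is an integer. We have $g_1=1$, and $g_k$ is even for $k\ge2$. No odd prime $p>B(k)$ divides $g_k$. For an odd prime $p\le B(k)$, we have $p\nmid g_k$ if and only if either*

$$B(k)<p^2\quad\text{and}\quad B(k-p)<p,\tag{2}$$

*or $p=3$ and $B(k)\in\{15,21\}$.*

**(C)** *The function $c_p$ is positive and continuous, and $c_p(px)=c_p(x)$. Suppose that $p$ is odd or that the type is U. Then for every integer $k\ge1$,*

$$v_p(g_k)=\beta\,(k+a)\,c_p(k+a)-\frac{s_p(B(k))+\beta a^2(p+1)}{p-1}.\tag{3}$$

*In particular, if $x>0$ and $k_j=\lfloor p^jx\rfloor$, then $v_p(g_{k_j})\sim\beta k_jc_p(x)$ as $j\to\infty$.*

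In the numbering of the arXiv version of [CF], part (A) is Theorem 4.1 with Corollary 4.2, part (B) is Theorem 5.1, and part (C) sharpens Theorem 6.1. Condition (2) is their condition: it says $k<p<k+\sqrt p$ in type U, and its second inequality says $|k-p|<\sqrt{k+p}$ in type O. Their further results on the local shape of $c_p$ and the size of $g_k$ (Theorems 6.2 and 7.1) are neither used nor reproved here.

The statement above makes three necessary corrections to that version.

* Formulas (2.2) and (2.3) there omit the factor $2^{a-1/2}N^{-B(\lambda)}$. It is needed to obtain the values of $g_k$ used throughout that paper.
* In type O, Theorem 5.1 fails at $(k,p)=(2,2),(3,2),(6,3),(7,3)$. Indeed $g_2=2$, $g_3=8$, $g_6=2^{16}\cdot11\cdot13$ and $g_7=2^{24}\cdot13\cdot17\cdot19$. By (B), these are its only failures in types U and O.
* In types O and Sp, Theorem 6.1 needs $p$ odd, as its proof assumes. Formula (6) below gives $v_2(g_k)\sim k^2/2$ in these types.

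## 2. Earlier proofs and what is new

**The analytic part.** Conrey and Farmer prove convergence using Stirling's formula with remainder. They then identify the limit by deriving Euler–Maclaurin expansions of $\log g_k$ and matching them with the expansion of $\Gamma_2$. The shortest proof I know in the literature telescopes $F_N$ into a ratio of Barnes functions and inserts asymptotic estimates for $G$ at large arguments; see [KN, §3 and Appendix].

Here these expansions are removed. We compare zeros and poles *before* taking the limit, which determines $F_N/\Phi$ up to the exponential of a quadratic and a factor tending to $1$. Three elementary values then dispose of the quadratic. This proves convergence and identifies the limit in one step. The idea is in the spirit of the Bohr–Mollerup theorem.

**The arithmetic part.** Conrey and Farmer expand $v_p(g_k)$ into sums of floor functions and complete the square in three separate cases. They leave the case analysis for the divisibility criterion to the reader. They obtain the limit law by a further limiting argument with nested floor functions, and I know of no other proof of that law.

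Integrality alone has other proofs. By the hook length formula [FRT], $g_{k,U}$ and $g_{k,Sp}$ count standard tableaux of square and staircase shape. Germain [Ge] gave an explicit prime factorization that makes integrality evident. I claim no novelty for the factorization (8) below: it is implicit in [CF, (5.1)–(5.3)] and also follows from the theory of cores of partitions (compare [M]). I could consult only the opening of [Ge], so I make no comparison with its derivation.

Here one arithmetic progression handles all three types, with no tableaux and no floor-function cases. The identity (3), which I have not seen stated before, then replaces the limiting argument of [CF] by the continuity of $c_p$.

**Standard facts used.** Let $E(w)=(1+w)e^{-w+w^2/2}$.

1. *Hadamard's theorem* [T, Ch. VIII]. An entire function $f$ of order at most $2$ with $f(0)\ne0$ equals $e^{Q(z)}\prod_\rho E(-z/\rho)$. Here $\deg Q\le2$, and the product over the zeros $\rho$ converges absolutely.
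2. *The definition of $G$ and its functional equation* [B]:
$$G(1+z)=(2\pi)^{z/2}e^{-(z+(1+\gamma)z^2)/2}\prod_{n\ge1}E(z/n)^n,\qquad G(z+1)=\Gamma(z)G(z).$$
As their product expansions show, $G$ and $1/\Gamma$ are entire of order at most $2$.
3. *Legendre's formula:* $v_p(n!)=\sum_{\ell\ge1}\lfloor n/p^\ell\rfloor=(n-s_p(n))/(p-1)$.

No result of [CF] is used.

## 3. Proof of (A)

### Step 1: integer values

We show that $F_N(k)\to\Phi(k)$ for integers $k\ge0$. Since $S(0)=S(1)=1$, we have $F_N(0)=\Phi(0)$. It therefore suffices to compare successive ratios. The functional equation of $G$ gives

$$\frac{S(k+1)}{S(k)}=\frac{2^k\,\Gamma(k+\frac12)}{\sqrt\pi}=(2k-1)!!,\tag{4}$$

where $(-1)!!=1$. We use only $(N+r)!\sim N^rN!$ for a fixed integer $r$, its analogue for double factorials, and $(2N)!=2^NN!\,(2N-1)!!$.

In type U,

$$\frac{F_N(k+1)}{F_N(k)}=N^{-2k-1}\prod_{j=1}^N\frac{(j+2k)(j+2k+1)}{(j+k)^2}\longrightarrow\frac{k!^2}{(2k)!\,(2k+1)!}=\frac{4^{-k}}{(2k-1)!!\,(2k+1)!!}.$$

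In types O and Sp, put $n=k+a+\frac12=B(k+1)-B(k)$ and $r=k+2a$. Then

$$\frac{F_N(k+1)}{F_N(k)}=\frac{2^N}{N^n}\,\frac{(2N+2n-1)!!}{(2n-1)!!}\,\frac{(N+r)!}{(2N+r)!}\longrightarrow\frac{2^{n-r}}{(2n-1)!!}.$$

This limit is $2/(2k-1)!!$ for O and $1/(2k+1)!!$ for Sp. By (1) and (4), all three limits equal $\Phi(k+1)/\Phi(k)$, as required.

### Step 2: zeros and poles

The zeros of $S$ are the points $-m/2$ with $m$ odd and positive, with orders $(m+1)/2$. Hence $\Phi$ has no zeros and has exactly the poles listed in (A). The entire function $1/\Phi$ has order at most $2$ and has $\gg R^2$ zeros in $|\lambda|\le R$ for large $R$. So its order is exactly $2$.

All zeros and poles of $F_N$ lie at points $-m/2$ with $m$ a positive integer. Counting poles of the Gamma factors gives the following pole orders, where a negative order means a zero.

| | $F_N$ | $\Phi$ |
|---|---|---|
| U, $m$ odd | $\min(N,m)$ | $m$ |
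| U, $m$ even | $\min(N,m)-2\min(N,m/2)$ | $0$ |
| O or Sp, $m$ odd | $\min(N,m/2-a)$ | $m/2-a$ |
| O or Sp, $m$ even | $-\#\{1\le j\le N: N+j+2a\le m/2\}$ | $0$ |

The two columns agree when $m\le N$, and they always differ by at most $m$.

### Step 3: three values suffice

The function $F_N/\Phi$ is a quotient of entire functions of order at most $2$. By Hadamard's theorem and Step 2,

$$\frac{F_N(\lambda)}{\Phi(\lambda)}=e^{Q_N(\lambda)}\prod_{m>N}E(2\lambda/m)^{e_{N,m}},\qquad |e_{N,m}|\le m,\quad\deg Q_N\le2.\tag{5}$$

The left side and the product are positive for $\lambda\ge0$, so we may take $Q_N$ to have real coefficients.

For $|w|\le\frac12$ we have $|\log E(w)|\le|w|^3$. Thus for $|\lambda|\le N/4$, the logarithm of the product in (5) is at most

$$8|\lambda|^3\sum_{m>N}m^{-2}\le 8|\lambda|^3/N$$

in absolute value. Step 1 now gives $Q_N(0),Q_N(1),Q_N(2)\to0$. By interpolation, the coefficients of $Q_N$ tend to $0$. Hence $F_N/\Phi\to1$ locally uniformly on $\mathbb C$. ∎

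**The form printed in [CF].** To rewrite (1), substitute $S(\lambda+1)=2^\lambda\pi^{-1/2}\Gamma(\lambda+\frac12)S(\lambda)$ and Barnes's value $G(\frac12)=2^{1/24}\pi^{-1/4}e^{3\zeta'(-1)/2}$ [B]. This gives

$$\begin{aligned}
\Phi_U(\lambda)&=2^{1/12}e^{3\zeta'(-1)}(2\pi)^\lambda\,2^{-2\lambda^2}\,\Gamma_2(\lambda+\tfrac12)^2/\Gamma(\lambda+\tfrac12),\\
\Phi_O(\lambda)&=2^{-17/24}e^{3\zeta'(-1)/2}(2\pi)^{\lambda/2-1/4}\,2^{\lambda-\lambda^2/2}\,\Gamma_2(\lambda+\tfrac12),\\
\Phi_{Sp}(\lambda)&=2^{-5/24}e^{3\zeta'(-1)/2}(2\pi)^{\lambda/2+1/4}\,2^{-\lambda-\lambda^2/2}\,\Gamma_2(\lambda+\tfrac12)/\Gamma(\lambda+\tfrac12).
\end{aligned}$$

Since $2\pi=e^{-2\zeta'(0)}$, these are the formulas of their Corollary 4.2. Its relations $g_{\lambda+1,O}=2^\lambda g_{\lambda,Sp}$ and $\Phi_O\Phi_{Sp}=2^{\lambda^2-1}\Phi_U$ are immediate from (1).

## 4. Proof of (B) and (C)

Fix an integer $k\ge1$ and put $t=k+a>0$. By (4), $S(k)=\prod_{j<k}(2j-1)!!$. Each odd $m\le2k-1$ occurs $(2k-1-m)/2$ times in this product. So (A) gives

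$$g_k=\frac{2^\varepsilon B(k)!}{D},\qquad D=\prod_{\substack{1\le m\le2t\\ m\text{ odd}}}m^{\beta(2t-m)},\tag{6}$$

where $\varepsilon=k-k^2,\ k-1,\ 0$ in types U, O, Sp respectively.

### The count

Let $p$ be odd, and let $q$ run over $p,p^2,p^3,\dots$. For each $q$, let $n\ge0$ be an integer nearest to $t/q$, and put

$$b_q=B(k-nq)=\beta\big(q^2\|t/q\|^2-a^2\big).$$

This is the least value of $B$ on $k+q\mathbb Z$. Since $B\ge0$ on $\mathbb Z$, we have $0\le b_q\le B(k)$.

The multiples of $q$ among the factors $m$ of $D$ are $q,3q,\dots,(2n-1)q$, apart from a possible factor $m=2t$ with exponent $0$. Their number, with multiplicity, is

$$\beta\sum_{i=1}^n\big(2t-(2i-1)q\big)=\beta(2nt-n^2q)=\frac{B(k)-b_q}{q}.\tag{7}$$

Subtract this integer from the term $\lfloor B(k)/q\rfloor$ in Legendre's formula. We obtain

$$v_p(g_k)=\sum_q\Big\lfloor\frac{b_q}{q}\Big\rfloor.\tag{8}$$

Thus $v_p(g_k)\ge0$, with equality if $p>B(k)$.

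For the prime $2$, note that $D$ is odd, so $v_2(g_k)=\varepsilon+v_2(B(k)!)$. In types O and Sp this is positive for $k\ge2$. In type U,

$$v_2(g_k)=k-s_2(k^2).\tag{9}$$

This is positive for $k=2,3,4$ by inspection, and for $k\ge5$ because $k^2<2^k-1$. Also $g_1=1$ by (6). So every $g_k$ is an integer, and $g_k$ is even for $k\ge2$.

### The exact identity and the limit law

The terms of the series defining $c_p$ are at most $\min(p^{-\ell},p^\ell x^2)$, and they are positive for large negative $\ell$. So $c_p$ is continuous and positive. Shifting $\ell$ gives $c_p(px)=c_p(x)$.

Let $p$ be odd. By (7), $b_q\equiv B(k)\pmod q$. Writing $\{\cdot\}$ for the fractional part, we therefore have

$$\Big\lfloor\frac{b_q}q\Big\rfloor=\beta q\Big\|\frac tq\Big\|^2-\frac{\beta a^2}{q}-\Big\{\frac{B(k)}q\Big\}.$$

Sum over $q$, using

$$\sum_q q\Big\|\frac tq\Big\|^2=t\,c_p(t)-\frac{a^2p}{p-1},\qquad\sum_q\frac1q=\frac1{p-1},\qquad\sum_q\Big\{\frac{B(k)}q\Big\}=\frac{s_p(B(k))}{p-1}.$$

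The first equality holds because $\|p^\ell t\|=|a|$ for $\ell\ge0$, and the third is Legendre's formula. The result is (3).

For $p=2$ in type U, (3) is the same as (9), because $c_2\equiv1$. To see this, put $h(x)=\|x\|(1-\|x\|)$. Then $\|x\|^2=h(x)-\frac12h(2x)$, so the series for $xc_2(x)$ telescopes to $\lim_{\ell\to-\infty}2^{-\ell}h(2^\ell x)=x$.

Finally, for $k_j=\lfloor p^jx\rfloor$ we have

$$c_p(k_j+a)=c_p\big(p^{-j}(k_j+a)\big)\longrightarrow c_p(x)>0,$$

while the last term of (3) is $O(\log k_j)$. This proves (C).

### The divisibility criterion

Let $p\le B(k)$ be odd, and now let $q$ be the largest power of $p$ not exceeding $B(k)$. Higher powers contribute nothing to (8).

If $u$ and $M$ are integers with $B(u)<M$, then $(u+a)^2\le2(M-1)+\frac14$. Hence

$$|u+a|<\sqrt{2M}.\tag{10}$$

In particular, $t<\sqrt{2pq}$.

*Suppose $q=p$, that is, $B(k)<p^2$.* Then $t<3p/2$, so $b_p=\min(B(k),B(k-p))$. Since $B(k)\ge p$, formula (8) shows that $p\nmid g_k$ exactly when $B(k-p)<p$. This is (2).

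*Suppose $q\ge p^2$ and $p\nmid g_k$.* Then $B(k-nq)=b_q<q\le B(k)$, so $n\ge1$. By (10),

$$1\le\frac{t+|t-nq|}{q}<\sqrt{2p/q}+\sqrt{2/q}.$$

If $q\ne9$, then $q\ge5p$ and $q\ge25$, and the right side is less than $1$. So $q=9$.

It remains to treat $p=3$ with $9\le B(k)<27$. Here $b_3\le1$, so $v_3(g_k)=\lfloor b_9/9\rfloor$.

* In type U, $B(k)=9,16,25$ gives $b_9=9,16,16$.
* In types O and Sp, $B(k)=10,15,21$ gives $b_9=10,6,3$.

So in this range $3\nmid g_k$ exactly when $B(k)\in\{15,21\}$. This completes the proof of (B). ∎
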